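\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Nonlinear Diffusion and the Uniqueness of Active Scalar Equations in Critical Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniqueness for $\rho_t+\nabla\cdot(\rho V\rho)=\Delta A(\rho)$ in $\R^d$, $d\ge2$, where $V$ is smoothing of order one. Azzam and Bedrossian \cite{AB} proved that weak solutions are unique in $L^2_tBMO$. We find the sharp integrability that replaces this hypothesis when $A'(s)$ is comparable to $|s|^{m-1}$ at large densities, for every $m>0$. Solutions may change sign, and the diffusion may vanish identically at bounded densities. If $m\ge(2d-2)/(d+2)$, weak solutions are unique with no further assumption. For smaller $m$ they are unique along the scale-invariant line from $C_tL^{q_c}$ to $L^1_tBMO$, where $q_c=d(2-m)/2$. Counterexamples show that the threshold in $m$ is optimal and that, below it, uniqueness fails in every supercritical class $L^r_tL^q_x$ and in $L^\infty_tL^{q_c,\infty}$. They solve the Patlak-Keller-Segel model itself when $d\le6$, and when $d\le9$ and $m\ge1$. The main tools are a level set lemma which improves critical integrability, and a splitting of the velocity into a part with Lipschitz constant $o(1/t)$ and a uniformly log-Lipschitz part.
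\end{abstract}

\section{Introduction}

A density which diffuses nonlinearly while being carried by a velocity that it generates satisfies an equation of the form
\begin{equation}\label{eq}
\rho_t+\nabla\cdot(\rho V\rho)=\Delta A(\rho),\qquad x\in\R^d,\quad d\ge2.
\end{equation}
Here $A$ is non-decreasing and $V$ is a linear operator which gains one derivative. The 2D Euler and Navier-Stokes equations have $V=\nabla^\perp\Delta^{-1}$. The Patlak-Keller-Segel models with porous medium or fast diffusion have $V=\nabla(-\Delta)^{-1}$ and $A(\rho)=\rho^m$. We ask how much integrability a weak solution needs in order to be determined by its initial data.

Yudovich's energy method \cite{Yudovich}, written as an estimate in $\dot H^{-1}$, gives uniqueness of bounded solutions \cite{BS,BRB}. The Wasserstein distance does the same for non-negative solutions \cite{Loeper,CLM}. Azzam and Bedrossian \cite[\S3]{AB} weakened boundedness to $\rho\in L^2_tBMO$, for arbitrary $A$. Further logarithmic enlargements of $BMO$, governed by the Osgood condition, are treated in \cite{Vishik,DM,IKKL}. For arbitrary $A$ there is little room to go further. Indeed, the 2D Euler equations are now known to lose uniqueness with vorticity in every finite $L^p$ \cite{Choi,Coiculescu}; see also \cite{HQSZ}.

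With linear diffusion much less is needed: $\rho\in L^r_tL^q_x$ with $1/r+d/(2q)=1$ and $r<\infty$ suffices \cite[\S4]{AB}. Azzam and Bedrossian point out there that they see no evident way to draw a similar gain from nonlinear diffusion. Smoothing estimates for the Patlak-Keller-Segel model were obtained by Bian, Liu and Zou \cite{BLZ}. More recently Lisini and Mainini \cite{LM} proved smoothing and uniqueness results for that model with non-negative measure data, in the range $m\ge2-2/d$. We know of no uniqueness theorem in a scale-invariant class for nonlinear diffusion with $m<2-2/d$, nor of one that exploits nonlinear diffusion for general $V$ or for solutions that change sign.

We suppose that $A'(s)\simeq|s|^{m-1}$ for large $|s|$, and set
\begin{equation}\label{exponents}
q_c=\frac{d(2-m)}2,\qquad m_*=\frac{2d-2}{d+2}.
\end{equation}
Our main result is Theorem \ref{thm:main} in \S\ref{sec:unique}. For $m\ge m_*$ it removes the $BMO$ hypothesis of \cite{AB} altogether. For $0<m<m_*$ it replaces that hypothesis by
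\[
\rho\in L^r_tL^q_x,\qquad \frac1r+\frac{q_c}q\le1,
\]
with the endpoints read as $C_tL^{q_c}$ and $L^1_tBMO$. The notion of weak solution in \cite{AB} requires a square integrable flux, which for $m>m_*$ excludes some data in $L^{q_c}$. Such data are treated in \S\ref{sec:rough}.

In \S\ref{sec:sharp} we show that both exponents in \eqref{exponents} are optimal, in every dimension. For the Patlak-Keller-Segel model with $m=1$ and $3\le d\le9$, non-uniqueness below $L^{d/2}$ is due to Luongo and Pappalettera \cite{LP}, who use a spectral instability of self-similar solutions in the spirit of Jia and \v Sver\'ak \cite{JS}. We also start from self-similar solutions, but we use two profiles that cross and a comparison principle.

The obstacle to uniqueness is that $V$ is nonlocal. The velocity gradient can be large where the density is small, and there the diffusion gives no help. We therefore use the diffusion only to regularize each solution, as is done for linear diffusion in \cite{Brezis,EM}. In a critical class this yields $\norm{\rho(t)}_\infty=o(1/t)$. That is not enough, since Yudovich's argument needs a log-Lipschitz constant which is integrable in time. We show that $\rho(t)$ is H\"older continuous up to an error which stays bounded as $t\to0$. The non-integrable part of the velocity is then Lipschitz, and Nagumo's criterion \cite{Nagumo} can be combined with Yudovich's argument.

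Some cases remain open. When $d\ge7$ and $m$ is small in the sense that \eqref{JL} fails, our counterexamples use a dilated Newtonian velocity, so we do not decide sharpness for the Patlak-Keller-Segel model itself. We do not treat large solutions in $L^\infty_tL^{q_c}$ without continuity in time. Existence is not discussed, apart from the counterexamples.

\subsubsection*{Notation and Conventions}

Throughout, $A:\R\to\R$ is continuous and non-decreasing, with $A(0)=0$. The following conditions concern large densities only.
\begin{itemize}
\item[\textbf{A1}] There are $m,R,c_0>0$ such that $A(s)-A(s')\ge c_0\int_{s'}^s|\xi|^{m-1}d\xi$ whenever $R\le s'<s$ or $s'<s\le-R$.
\item[\textbf{A2}] For the same $s,s'$ we have $A(s)-A(s')\le C_0\int_{s'}^s|\xi|^{m-1}d\xi$. We enlarge $C_0$ so that also $|A(\pm R)|\le C_0R^m$.
\end{itemize}
The operator $V$ is linear on the span of the spaces $L^p$, $1<p<d$. We always assume \textbf{C1}--\textbf{C3} below, and \textbf{C4} only where stated. Here $[f]_\alpha$ is the H\"older seminorm and $\norm f_{\dot H^{-1}}=\inf\{\norm e_2:f=\nabla\cdot e\}$.
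\begin{itemize}
\item[\textbf{C1}] $\norm{Vf}_{dp/(d-p)}\lesssim_p\norm f_p$ for $1<p<d$.
\item[\textbf{C2}] $\norm{\nabla Vf}_p\lesssim_p\norm f_p$ for $1<p<\infty$, and $\norm{\nabla Vf}_{BMO}\lesssim\norm f_{BMO}+\norm f_2$.
\item[\textbf{C3}] $\norm{Vf}_2\lesssim\norm f_{\dot H^{-1}}$.
\item[\textbf{C4}] $[\nabla Vf]_\alpha\lesssim_{\alpha,p}[f]_\alpha+\norm f_p$ for $0<\alpha<1<p<\infty$.
\end{itemize}
The first three are essentially the conditions of \cite{AB}, except that we ask for the $L^p$ bound in \textbf{C2} for small $p$ as well. All four hold for Fourier multipliers which are smooth away from the origin and homogeneous of degree $-1$, and for pseudo-differential operators of class $S^{-1}$.

\begin{definition}[Weak Solution to \eqref{eq}]
A weak solution on $[0,T]$ is a function $\rho\in C([0,T];L^{p_0}(\R^d))$, for some $1\le p_0<2$, such that $V\rho(t)$ is defined for a.e.\ $t$, $A(\rho)\in L^1_{loc}$, the fields $\nabla A(\rho)$ and $\rho V\rho$ belong to $L^2((0,T)\times\R^d)$, and \eqref{eq} holds in distributions.
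\end{definition}

This includes the solutions considered in \cite[\S3]{AB}. No moment condition is imposed when $d=2$. We write
\[
u=V\rho,\qquad J=\rho u-\nabla A(\rho),\qquad \mu(t,\lambda)=|\{x:|\rho(t,x)|>\lambda\}|,\qquad \norm g_X=\norm g_{BMO}+\norm g_{p_0},
\]
and $Q_r=(-r^2,0]\times B_r$. The notation $f\simeq g$ means $f\lesssim g\lesssim f$. We often use that a function with gradient in $L^2$ which vanishes outside a set of finite measure belongs to $H^1$.

\section{Lemmas}\label{sec:lemmas}

The interpolation inequality $\norm g_p\lesssim_{p_1} p\norm g_{BMO}+\norm g_{p_1}$, $p_1\le p<\infty$, of \cite[Lemma 2]{AB} combines with \textbf{C2} to give
\begin{equation}\label{bmo}
\norm g_p+\norm{\nabla Vg}_p\lesssim p\norm g_X,\qquad 2\le p<\infty.
\end{equation}

The first lemma is the chain rule of Alt and Luckhaus \cite{AL}. Assume \textbf{A1}. We call $\psi:\R\to\R$ \emph{admissible} if it is Lipschitz and non-decreasing and $\psi'$ is supported in a compact subset of $\{|s|\ge R\}$. Then $\psi(\rho)$ is a Lipschitz function of $A(\rho)$, so $\nabla\psi(\rho)\in L^2$.

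\begin{lemma}\label{lem:chain}
Let $\rho$ be a weak solution, let $\psi$ be admissible and let $\eta'=\psi$. For test functions $\zeta\ge0$,
\begin{equation}\label{chainloc}
\frac d{dt}\int\eta(\rho)\zeta=\int\eta(\rho)\zeta_t+\int J\cdot\nabla(\psi(\rho)\zeta).
\end{equation}
If $\psi(0)=\eta(0)=0$ we may take $\zeta=1$, and with $\Gamma(s)=\int_0^s\xi\psi'(\xi)d\xi$ we have
\begin{equation}\label{chain}
\frac d{dt}\int\eta(\rho)+\int\nabla A(\rho)\cdot\nabla\psi(\rho)=\int\rho u\cdot\nabla\psi(\rho)=-\int\Gamma(\rho)\nabla\cdot u.
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $\psi(a)(b-a)\le\eta(b)-\eta(a)\le\psi(b)(b-a)$. Take $a=\rho(t)$ and $b=\rho(t+h)$, so that $b-a=-\nabla\cdot\int_t^{t+h}J$. Multiply by $\zeta/h$, integrate, and let $h\to0$. The two outer terms have the same limit because $\psi(\rho)\zeta\in L^2_tH^1$. This proves \eqref{chainloc}. The argument is local and works for any flux $J\in L^2$.

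If $\psi(0)=\eta(0)=0$, then $\psi(\rho)$, $\eta(\rho)$ and $\Gamma(\rho)$ vanish outside $\{|\rho|>R\}$, which has bounded measure. Hence $\zeta=1$ is allowed. On that set $u\in L^2$ and $\nabla u\in L^1$ for a.e.\ $t$. This justifies integrating $\rho u\cdot\nabla\psi(\rho)=u\cdot\nabla\Gamma(\rho)$ by parts, after truncating the components of $u$.
\end{proof}

In Lemmas \ref{lem:level}--\ref{lem:split} we assume \textbf{A1} with $0<m\le2-2/d$, so that $1\le q_c<d$. Put $\beta=1-m/2=q_c/d$. The rescaled function
\begin{equation}\label{scaling}
\rho^{k,t_0}(t,x)=k^{-1}\rho(t_0+t/k,k^{-\beta}x)
\end{equation}
solves \eqref{eq} with $A$ replaced by $k^{-m}A(k\,\cdot)$ and $V$ conjugated by a dilation. The constants $c_0,C_0$ and the $L^p$ bounds for $\nabla V$ are unchanged, while $R$ becomes $R/k$. The distribution function becomes $k^{q_c}\mu(t_0+t/k,k\lambda)$.

The next lemma is one step of De Giorgi's iteration. For a weak solution on $[-1,0]$ let
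\[
\Sigma(l,s)=\{(t,x):t>s,\ |\rho(t,x)|>l\},\qquad I(l,s)=\iint_{\Sigma(l,s)}\big(|\rho|+|\nabla\cdot u|\big).
\]

\begin{lemma}\label{lem:level}
Let $R\le l<l'\le1$, $-1\le s<s'<0$ and $h=\min(l,l'-l,s'-s)$. Then
\[
\sup_{s'\le t\le0}\mu(t,l')+|\Sigma(l',s')|^{d/(d+2)}\lesssim_{d,c_0}h^{-4}I(l,s).
\]
\end{lemma}

\begin{proof}
Let $v=\min((|\rho|-l)_+,l'-l)$ and use \eqref{chain} with $\psi(\rho)=v\sgn\rho$. We have $v^2/2\le\eta(\rho)\le|\rho|\one_{|\rho|>l}$ and $0\le\Gamma(\rho)\le\one_{|\rho|>l}$. Since $m<2$, we also have $\nabla A(\rho)\cdot\nabla\psi(\rho)\ge c_0h|\nabla v|^2$. A cutoff in time gives
\[
\sup_{t\ge s'}\int v^2+\int_{s'}^0\!\int|\nabla v|^2\lesssim h^{-2}I(l,s).
\]
By Gagliardo-Nirenberg, $\int_{s'}^0\int v^{2+4/d}\lesssim(h^{-2}I(l,s))^{1+2/d}$. Finally $v\ge h$ where $|\rho|>l'$.
\end{proof}

Fix $p>d$; constants may depend on it. We will reduce the hypotheses of the main theorem to the first of the following scale-invariant conditions:
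\begin{align}
\mu(t,\lambda)&\le\nu\max(\lambda^{-q_c},\,t^{q_c-p}\lambda^{-p})&&\text{for all }\lambda>0,\label{K}\\
\mu(t,\lambda)&\le\nu\,t^{q_c-p}\lambda^{-p}&&\text{for all }\lambda>0.\label{Kp}
\end{align}
For small $\nu$ the first implies the second. This uses that $\rho$ controls $\nabla\cdot u$ at every level, and it needs no prior regularity of the solution.

\begin{lemma}\label{lem:improve}
Let $q_c>1$. There is $\nu_0>0$ with the following property. If $Rt_0\le1/2$ and a weak solution on $[t_0/2,t_0]$ satisfies \eqref{K} there with $\nu\le\nu_0$, then \eqref{Kp} holds at time $t_0$ with $2^p\nu$ in place of $\nu$.
\end{lemma}

\begin{proof}
Replace $\rho$ by $\rho^{2/t_0,t_0}$. Then $R\le1/4$ and
\begin{equation}\label{P}
\mu(t,\lambda)\le\nu\max(\lambda^{-q_c},\lambda^{-p}),\qquad -1\le t\le0,\quad\lambda>0.
\end{equation}
Fix $1<a<q_c$ and $b=p+1$. By \eqref{P}, $\norm{\rho\one_{|\rho|>1}}_a^a+\norm{\rho\one_{|\rho|\le1}}_b^b\lesssim\nu$. Hence \textbf{C2} gives
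\[
I(l,s)\lesssim\nu^{1/a}|\Sigma(l,s)|^{1-1/a}+\nu^{1/b}|\Sigma(l,s)|^{1-1/b}.
\]
We start from $|\Sigma(\frac14,-1)|\lesssim\nu$ and alternate this bound with Lemma \ref{lem:level}. With $\gamma=\frac2d(1-\frac1a)$, we find in turn
\[
I(\tfrac14,-1)\lesssim\nu,\qquad|\Sigma(\tfrac12,-\tfrac34)|\lesssim\nu^{1+2/d},\qquad I(\tfrac12,-\tfrac34)\lesssim\nu^{1+\gamma},\qquad\sup_{t\ge-1/2}\mu(t,1)\lesssim\nu^{1+\gamma}.
\]
For $k\ge2$ and $t\in[-\frac12,0]$ the function $\rho^{k,t}$ again satisfies \eqref{P}, so the last bound applies to it too. Therefore
\[
\mu(t,\lambda)\le C\nu^{1+\gamma}\lambda^{-q_c},\qquad -\tfrac12\le t\le0,\quad\lambda\ge1.
\]
Choose $\nu_0$ with $C\nu_0^\gamma\le2^{q_c-p}$. Then $\rho^{2,0}$ satisfies \eqref{P} with constant $2^{q_c-p}\nu$: use \eqref{P} for its levels below $1/2$ and the last display for the others. By induction $\rho^{2^n,0}$ satisfies \eqref{P} with constant $2^{n(q_c-p)}\nu$. At the level $2^{-n}\lambda\le1$ this says $\mu(0,\lambda)\le\nu\lambda^{-p}$. Undoing the first rescaling completes the proof.
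\end{proof}

\begin{lemma}\label{lem:sup}
There are $\nu_0,\gamma>0$ with the following property. If $Rt_0\le1/2$ and a weak solution on $[t_0/2,t_0]$ satisfies \eqref{Kp} there with $\nu\le\nu_0$, then $\norm{\rho(t_0)}_\infty\le2R+C\nu^\gamma/t_0$.
\end{lemma}

\begin{proof}
Rescale as before, so that $\mu(t,\lambda)\le\nu\lambda^{-p}$ on $[-1,0]$. By interpolation $\nabla V$ is bounded on weak $L^p$, so $I(l,s)\lesssim|\Sigma(l,s)|^{1-1/p}$. For $2R\le\epsilon\le1$ put $Y_n=|\Sigma(\epsilon(1-2^{-n-1}),-\frac12-2^{-n-1})|$. Lemma \ref{lem:level} gives
\[
Y_{n+1}\le C\big(\epsilon^{-4}16^nY_n^{1-1/p}\big)^{1+2/d},\qquad Y_0\le\nu(2/\epsilon)^p.
\]
Since $p>d\ge1+d/2$, the exponent $(1-1/p)(1+2/d)$ exceeds one. Thus $Y_n\to0$ provided $\nu\le c\epsilon^N$, for suitable $c,N>0$. In that case $|\rho|\le\epsilon$ on $[-\frac12,0]$. Take $\epsilon=\max(2R,(\nu/c)^{1/N})$ and undo the rescaling.
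\end{proof}

Since $A$ may be constant on $[-R,R]$, solutions need not be continuous. They are, however, H\"older continuous up to an error of size $R$. The proof is a variant of the intrinsic scaling argument of DiBenedetto and Friedman \cite{DF}, and is given in the appendix.

\begin{lemma}\label{lem:osc}
Assume also \textbf{A2}. Let $\rho\in C([-1,0];L^1(B_1))$, with $\nabla A(\rho)\in L^2(Q_1)$, solve $\rho_t=\Delta A(\rho)-\nabla\cdot F$ in $Q_1$, where $|\rho|\le1$ and $|F|\le1$. Then
\[
\osc_{B_r}\rho(0,\cdot)\le C(r^\alpha+R),\qquad0<r\le1,
\]
with $C$ and $\alpha\in(0,1)$ depending only on $d,m,c_0,C_0$.
\end{lemma}

The rescaling \eqref{scaling} makes $R$ small, and this leads to the decomposition used in the critical cases.

\begin{lemma}\label{lem:split}
Assume also \textbf{A2} and \textbf{C4}. For each $\epsilon>0$ there is $\nu>0$ with the following property. Let $\rho\in C([0,T];L^{p_0})$ be a weak solution on $[\tau,T]$ for every $\tau>0$, and suppose that \eqref{Kp} holds for all small $t$. Then for all small $t$ we can write $\rho(t)=f+g$ with
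\[
\norm f_\infty+\norm{\nabla Vf}_\infty\le\epsilon/t,\qquad\norm g_\infty+\norm g_{p_0}\le C,
\]
where $C$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, $k=2/t$ and $\tilde\rho=\rho^{k,t}$. By Lemma \ref{lem:sup} and \eqref{Kp}, if $\nu$ and $t$ are small then $\norm{\tilde\rho}_\infty+\norm{\tilde\rho}_{2p}\le\delta$ on $[-1,0]$. By \textbf{C1}, \textbf{C2} and Morrey's inequality, the rescaled velocity $\tilde u$ is bounded and continuous, and its oscillation on unit balls is at most $C\delta\le1$.

Given $x_0$, Peano's theorem provides a curve with $\xi'(s)=\tilde u(s,\xi(s))$ and $\xi(0)=x_0$. The function $\tilde\rho(s,\xi(s)+x)$ satisfies the hypotheses of Lemma \ref{lem:osc}, with $F=\tilde\rho(\tilde u-\xi')$. Hence
\[
\osc_{B(x_0,r)}\tilde\rho(0,\cdot)\lesssim r^\alpha+r_*^\alpha\quad\text{for all }x_0\text{ and }r>0,\qquad r_*=(R/k)^{1/\alpha}.
\]
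Let $\tilde f$ be the mollification of $\tilde\rho(0,\cdot)$ at scale $r_*$. Then $\norm{\tilde\rho(0,\cdot)-\tilde f}_\infty\lesssim R/k$ and $\norm{\nabla\tilde f}_\infty\lesssim r_*^{\alpha-1}$, and so $[\tilde f]_\alpha\lesssim1$.

Put $f=k\tilde f(k^\beta\cdot)$ and $g=\rho(t)-f$. Then $\norm g_\infty\lesssim R$, $\norm g_{p_0}\le2\norm{\rho(t)}_{p_0}$ and $\norm f_\infty\le\delta k$. By \textbf{C2} and \textbf{C4},
\[
\norm{\nabla Vf}_{2p}\lesssim\delta k^{1-d\beta/(2p)},\qquad[\nabla Vf]_\alpha\lesssim k^{1+\alpha\beta}.
\]
Interpolation gives $\norm{\nabla Vf}_\infty\lesssim\delta^{2p\alpha/(2p\alpha+d)}k$. It remains to choose $\delta$ small.
\end{proof}

The last lemma combines the uniqueness criteria of Nagumo and Yudovich.

\begin{lemma}\label{lem:ode}
Let $\kappa>0$, $N\ge0$ and $0\le G\in L^1(0,T)$. Let $E\ge0$ be locally absolutely continuous on $(0,T]$, with $E(t)\lesssim t^{2\kappa}$. If
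\[
E'\le\frac\kappa tE+\frac1\vartheta\,G(t)\,t^{-N\vartheta}E^{1-\vartheta}
\]
for all small $\vartheta>0$, then $E$ vanishes near $t=0$.
\end{lemma}

\begin{proof}
The function $F=t^{-\kappa}E$ satisfies $F'\le\vartheta^{-1}Gt^{-(N+\kappa)\vartheta}F^{1-\vartheta}$. For small $t$ we have $F\le t^{\kappa/2}$, and hence $F'\le\vartheta^{-1}GF^{1-L\vartheta}$ with $L=3+2N/\kappa$. Thus $F(t)\le(L\int_0^tG)^{1/(L\vartheta)}$. Take $t$ with $L\int_0^tG<1$ and let $\vartheta\to0$.
\end{proof}

\section{Uniqueness of weak solutions to \eqref{eq}}\label{sec:unique}

We first extend the $\dot H^{-1}$ estimate of \cite{AB} to allow a non-integrable Lipschitz part in the velocity. Condition \textbf{A1} is not needed here. The case $f_i=0$, $G\in L^2$ is the $BMO$ criterion of \cite{AB}.

\begin{theorem}[$\dot H^{-1}$ Method with a Critical Term]\label{thm:H}
There is $\epsilon_0=\epsilon_0(d,V)>0$ with the following property. Let $\rho_1,\rho_2$ be weak solutions with $\rho_1(0)=\rho_2(0)$. Suppose that for a.e.\ small $t$ we have $\rho_i(t)=f_i+g_i$ with
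\[
\norm{f_i}_\infty+\norm{\nabla Vf_i}_\infty\le\epsilon_0/t,\qquad\norm{g_i}_X\le G(t).
\]
Suppose also that one of the following holds:
\begin{itemize}
\item[(i)] $G\in L^r$ for some $r>1$;
\item[(ii)] $G\in L^1$, and $\norm{\rho_i(t)}_{p_1}\lesssim t^{-N}$ for some $N\ge0$ and some $p_1\in(\frac{2d}{d+2},2)$.
\end{itemize}
Then $\rho_1(t)=\rho_2(t)$ for small $t$.
\end{theorem}

\begin{proof}
We may assume $G\ge1$. By \eqref{bmo}, for a.e.\ small $t$ we have $\rho_i(t)\in L^p$ for all $p_0\le p<\infty$, and therefore $u_i(t)\in L^\infty$. In case (i) fix $p_1$ with $\max(p_0,\frac{2d}{d+2})<p_1<2$. Since $\{|\rho_i|>1\}$ has bounded measure, we then have $\norm{\rho_i(t)}_{p_1}\lesssim G(t)/t$.

Let $w=\rho_1-\rho_2$, and let $e(t)$ be the orthogonal projection of $\int_0^t(J_1-J_2)$ onto the gradient fields in $L^2$. Then $-\nabla\cdot e=w$. The function $E=\norm e_2^2=\norm w_{\dot H^{-1}}^2$ is absolutely continuous, and $E(t)\lesssim t$ by Cauchy-Schwarz. For a.e.\ small $t$ we have $e=\nabla(-\Delta)^{-1}w\in H^1\cap L^\infty$. With $D=A(\rho_1)-A(\rho_2)$,
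\[
\frac12E'=-\int e\cdot\nabla D+\int w\,e\cdot u_1+\int\rho_2\,e\cdot Vw=:T_1+T_2+T_3.
\]
The function $D_\delta=(|D|-\delta)_+\sgn D$ vanishes outside a set of finite measure, so it lies in $H^1$. Since $A$ is non-decreasing, $T_1=-\lim_{\delta\to0}\int wD_\delta\le0$. Since $e$ is a gradient, integration by parts gives
\[
T_2=\int\nabla u_1:\Big(e\otimes e-\frac12|e|^2\,\mathrm{Id}\Big).
\]
Let $s=dp_1/(d-p_1)>2$ and $B=1+\norm w_{p_1}$. By \textbf{C1} and the Hardy-Littlewood-Sobolev inequality, $\norm e_s+\norm{Vw}_s\lesssim B$. For large $p$, interpolation and \textbf{C3} give
\[
\norm e_{2p'}^2+\norm{Vw}_{2p'}^2\lesssim B^{2\vartheta}E^{1-\vartheta},\qquad\vartheta=\frac s{p(s-2)}.
\]
We estimate the contributions of $f_i$ in $L^\infty$ and those of $g_i$ by \eqref{bmo}. This yields
\begin{equation}\label{Eineq}
E'\le\frac{C(d,V)\epsilon_0}tE+\frac C\vartheta\,GB^{2\vartheta}E^{1-\vartheta}.
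\end{equation}
For small $\vartheta$ we have $GB^{2\vartheta}\lesssim G^rt^{-2\vartheta}$ in case (i), and $GB^{2\vartheta}\lesssim Gt^{-2N\vartheta}$ in case (ii). If $\epsilon_0$ is small, Lemma \ref{lem:ode} applies with $\kappa=1/2$.
\end{proof}

We now come to the main result. Note that $m_*<2-2/d$, and that $m_*$ is the value of $m$ at which $q_c=m+1$.

\begin{theorem}[Uniqueness with Nonlinear Diffusion]\label{thm:main}
Suppose that $V$ satisfies \textbf{C1}--\textbf{C3} and that $A$ satisfies \textbf{A1} with exponent $m>0$. Let $\rho_1,\rho_2$ be weak solutions on $[0,T]$ with $\rho_1(0)=\rho_2(0)$. Then $\rho_1=\rho_2$ on $[0,T]$ in each of the following cases:
\begin{itemize}
\item[(a)] $m>m_*$;
\item[(b)] $m\le m_*$ and $\rho_i\in L^r_tL^q_x$ with $1/r+q_c/q<1$;
\item[(c)] $\rho_i\in L^1_tBMO$.
\end{itemize}
If \textbf{A2} and \textbf{C4} also hold, the same is true in each of the following cases:
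\begin{itemize}
\item[(d)] $m=m_*$;
\item[(e)] $m<m_*$ and $\rho_i\in L^r_tL^q_x$ with $1/r+q_c/q=1$ and $q_c<q<\infty$;
\item[(f)] $m<m_*$ and $\rho_i\in C([0,T];L^{q_c})$, or more generally
\[
\limsup_{\lambda\to\infty}\ \sup_{0\le t\le T}\lambda^{q_c}|\{|\rho_i(t)|>\lambda\}|<\nu_*,
\]
where $\nu_*>0$ depends only on $d$, $A$ and $V$.
\end{itemize}
\end{theorem}

\begin{remark}
Cases (a) and (d) assume nothing about the solutions. They include every $m\ge1$ when $d\le4$, and every $m\ge2-2/d$ in all dimensions.
\end{remark}

\begin{proof}
The hypotheses are inherited by every interval $[t_1,T]$, and solutions are continuous in time. So it suffices to prove equality for small $t$. Let $\rho$ denote either solution.

\emph{Step 1: tail bounds imply \eqref{K}.} For any fixed $\lambda_0$, the $L^{p_0}$ bound gives
\begin{equation}\label{low}
\mu(t,\lambda)\lesssim\lambda^{-p}=t^{p-q_c}\cdot t^{q_c-p}\lambda^{-p},\qquad\lambda\le\lambda_0.
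\end{equation}
If $q_c\le q<p$, then $\lambda^{-q}\le t^{q-q_c}\max(\lambda^{-q_c},t^{q_c-p}\lambda^{-p})$. Consequently, if $\mu(t,\lambda)\le\nu\lambda^{-q}$ for all $t$ and all $\lambda\ge\lambda_0$, then \eqref{K} holds for small $t$ with constant $\nu t^{q-q_c}$.

\emph{Step 2: if $m\ge m_*$, every weak solution satisfies}
\begin{equation}\label{tail}
\lim_{\lambda\to\infty}\sup_t\lambda^{m+1}\mu(t,\lambda)=0.
\end{equation}
The function $(|\rho|^m-R^m)_+$ is a Lipschitz function of $A(\rho)$, so it lies in $H^1$ at some time $t'$. We have $\frac{m+1}m\le\frac{3d}{2d-2}$, which is below the Sobolev exponent. Hence $|\rho(t')|^{m+1}$ is integrable on $\{|\rho(t')|>R\}$.

For $k\ge R$ use Lemma \ref{lem:chain} with $\psi(s)=k^{m-1}\min((|s|-k)_+,k)\sgn s$. By \textbf{A1}, $|\nabla\psi(\rho)|\lesssim|\nabla A(\rho)|\one_{|\rho|>k}$. Therefore
\[
\tfrac12k^{m+1}\mu(t,2k)\le\int\eta(\rho(t))\le\int_{|\rho(t')|>k}|\rho(t')|^{m+1}+C\iint_{|\rho|>k}|J||\nabla A(\rho)|.
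\]
The right side does not depend on $t$, and it tends to zero as $k\to\infty$.

\emph{Step 3: space-time bounds imply \eqref{K}.} Let $m\le m_*$ and $\rho\in L^r_tL^q_x$, with $1/r+q_c/q\le1$ and $q_c<q<\infty$. Fix $p>\max(q,d)$. For small $t$ and $k\ge1/t$, the function $\tilde\rho=\rho^{k,t}$ satisfies
\[
\int_{-1}^0\norm{\tilde\rho(s)}_q\,ds\le\delta(t):=t^{1-1/r-q_c/q}\norm\rho_{L^r(0,t;L^q)}.
\]
Let $z=\min((|\tilde\rho|-R/k)_+,1)$, $\psi(\tilde\rho)=z^{p-1}\sgn\tilde\rho$ and $y=\int\eta(\tilde\rho)$. Then $z^p/p\le\eta(\tilde\rho)\le|\tilde\rho|^q$ and $0\le\Gamma(\tilde\rho)\le2z^{p-1}$. Since $(p-1)q'\ge p$, \eqref{chain} and \textbf{C2} give $y'\lesssim\norm{\tilde\rho}_q\,y^{1-1/q}$. We integrate from a time at which $\norm{\tilde\rho}_q\le\delta(t)$, and obtain $y(0)\lesssim\delta(t)^q$. Thus
\[
k^{q_c}\mu(t,k\lambda)\lesssim\delta(t)^q\lambda^{-p},\qquad2R/k\le\lambda\le1.
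\]
Taking $\lambda=1$ covers the levels of $\rho$ above $1/t$. Taking $k=1/t$ covers those between $2R$ and $1/t$, and \eqref{low} covers the rest. So \eqref{K} holds with constant $C(\delta(t)^q+t^{p-q_c})$.

\emph{Step 4: cases (a) and (b).} In case (a), condition \textbf{A1} also holds with exponent $m_*$, whose critical exponent is $m_*+1<m+1$. We use \eqref{tail} with the original $m$, and then Step 1 and \S\ref{sec:lemmas} with $m_*$. In case (b) with $q<\infty$ we use Step 3. Either way, \eqref{K} holds with a constant bounded by a positive power of $t$. Lemmas \ref{lem:improve} and \ref{lem:sup} then give
\begin{equation}\label{subcrit}
\norm{\rho(t)}_\infty\lesssim t^{-1+\gamma'}\qquad\text{for small }t\text{ and some }\gamma'>0.
\end{equation}
Theorem \ref{thm:H}(i) applies with $f_i=0$. If $q=\infty$ in case (b), it applies directly.

\emph{Step 5: cases (d), (e) and (f).} Here \eqref{K} holds for small $t$ with $\nu$ as small as we need. This follows from Steps 1 and 2 in case (d), from Step 3 in case (e), and from Step 1 and the choice of $\nu_*$ in case (f). For the last case, note that the limit superior vanishes if $\rho\in C([0,T];L^{q_c})$. Lemmas \ref{lem:improve} and \ref{lem:split} now give the decomposition required by Theorem \ref{thm:H}(i), with $G$ constant.

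\emph{Step 6: case (c).} Let $G=1+\norm\rho_X\in L^1$. For large $k$ take $\psi(s)=\min((|s|-R)_+,k)\sgn s$ and $y=\int\eta(\rho)$. Then $y\le\norm\rho_2^2$, $\norm{\Gamma(\rho)}_1\lesssim1+y$ and $\norm{\Gamma(\rho)}_\infty\lesssim k^2$. By \eqref{chain} and \eqref{bmo} with $p=\log k$,
\[
y'\lesssim pG\,k^{2/p}(1+y)\lesssim G(1+y)\log k.
\]
There is $t'\in(0,t)$ with $\norm{\rho(t')}_2\lesssim G(t')\lesssim1/t$. Integrating from $t'$ gives $k^2\mu(t,2k)\lesssim t^{-2}k^{C\int_0^tG}$. Hence $\norm{\rho(t)}_{p_1}\lesssim t^{-2}$ for any fixed $p_1\in(p_0,2)$ and small $t$. Theorem \ref{thm:H}(ii) applies with $f_i=0$.
\end{proof}

\section{Extension to Rough Initial Data}\label{sec:rough}

By \eqref{tail}, when $m>m_*$ a general datum in $L^{q_c}$ cannot launch a solution whose flux is square integrable up to $t=0$. In this section we require square integrability only for positive times, and take $A$ to be a pure power.

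\begin{theorem}[Critical Initial Data]\label{thm:rough}
Let $A(s)=|s|^{m-1}s$ with $0<m\le2-2/d$, and let $V$ satisfy \textbf{C1}--\textbf{C4}. Let $\rho_1,\rho_2\in L^\infty_tL^1\cap C([0,T];L^{q_c})$ be weak solutions on $[\tau,T]$ for every $\tau>0$, with $\rho_1(0)=\rho_2(0)$. Then $\rho_1=\rho_2$ in each of the following cases:
\begin{itemize}
\item[(a)] $m<2d/(d+2)$;
\item[(b)] $m>1$, $\rho_i\ge0$ and $\sup_t\int|x|^2\rho_i\,dx<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
For non-negative solutions with bounded second moment, the two cases cover all $0<m\le2-2/d$ except linear diffusion in the plane, for which see \cite{BM,EM}. For the Patlak-Keller-Segel model the endpoint $m=2-2/d$ lies in the range studied in \cite{LM}, and we claim no priority for it.
\end{remark}

\begin{proof}
By Theorem \ref{thm:main} it suffices to prove equality for small $t$. We first show that, for every $\nu>0$, each solution satisfies \eqref{Kp} for small $t$. If $q_c>1$, this follows from Step 1 above and Lemma \ref{lem:improve}.

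If $q_c=1$, we are in case (b) and $d\ge3$. On any interval $[\tau,T]$ the bound \eqref{subcrit} holds uniformly in the starting time, so $\rho$ is bounded away from $t=0$. Let $z=(\rho-k)_+$ and $y=\int z^p$. Given $\delta>0$, choose $k$ so that $\sup_t\norm z_1\le\delta$. By \eqref{chain}, \textbf{C2} and the H\"older and Sobolev inequalities,
\[
y'+c\norm{\nabla z^{(p+m-1)/2}}_2^2\le C\int z^{p+1}+C_k,\qquad\int z^{p+1}\le C\delta^{2/d}\norm{\nabla z^{(p+m-1)/2}}_2^2.
\]
For small $\delta$ it follows that $y'\le-\int z^{p+1}+C_k\le-\delta^{-1/(p-1)}y^{p/(p-1)}+C_k$. Hence $y\le C\delta t^{1-p}+C_k'$, and so $t^{p-1}\norm{\rho(t)}_p^p\to0$, as required.

In all cases, then, Lemma \ref{lem:split} applies with every $\epsilon>0$. In particular $\norm{\rho_i(t)}_\infty\lesssim1/t$.

\emph{Case (a).} Here $q_c>\frac{2d}{d+2}>m$. Fix $q$ with $\frac{2d}{d+2}<q<\min(q_c,2)$, and define $a\in(2,\infty)$ by $\frac1a=\frac12-\frac1q+\frac1d$. By \textbf{C1}, $\norm{\rho u}_2\lesssim\norm\rho_a\norm\rho_q\lesssim t^{-1+q/a}$. Condition \textbf{A1} holds for every $R>0$, so in \eqref{chain} we may let $\psi$ tend to $A$ through truncations. This gives
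\[
\int_t^{2t}\norm{\nabla A(\rho)}_2^2\le2\int|\rho(t)|^{m+1}+\int_t^{2t}\norm{\rho u}_2^2.
\]
Therefore $(\int_t^{2t}\norm J_2)^2\lesssim t+t^{q-m}+t^{2q/a}$. Summing over dyadic intervals, $\int_0^t\norm{J_i}_2\lesssim t^\kappa$ for some $\kappa>0$. The proof of Theorem \ref{thm:H} now gives $E\lesssim t^{2\kappa}$ and \eqref{Eineq}, with $G$ constant and $\epsilon_0$ arbitrarily small. Lemma \ref{lem:ode} applies.

\emph{Case (b).} We use the Wasserstein distance $W_2$, as in \cite{Loeper,CLM}. Mass is conserved, because $\rho^m$ and $\rho u$ are integrable in space and time. Indeed $\int\rho^m\lesssim t^{1-m}$ and $\norm u_\infty\lesssim\norm\rho_{3/2}+\norm\rho_{2d}\lesssim t^{-1+1/(2d)}$. Letting $\psi$ tend to $\frac m{m-1}s^{m-1}$ in \eqref{chain} gives
\[
t\int_t^{2t}\!\int\frac{|J|^2}\rho\lesssim t\int\rho(t)^m+t\int_t^{2t}\!\int\rho|u|^2\lesssim t^{2-m}+t^{1/d}.
\]
By \cite[Theorem 8.3.1]{AGS}, $\rho$ is locally absolutely continuous in $W_2$ for $t>0$, and the left side bounds $W_2(\rho(t),\rho(2t))^2$. Hence $E=W_2(\rho_1,\rho_2)^2$ satisfies $E\lesssim t^{2\kappa}$ for some $\kappa>0$.

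Let $\pi$ be the optimal plan between $\rho_1(t)$ and $\rho_2(t)$, and let $\xi_i=\nabla\rho_i^m/\rho_i$. We use three known facts. The derivative formula for $W_2$ \cite[Theorem 8.4.7, Lemma 4.3.4]{AGS} gives
\[
\frac12E'\le\int(x-y)\cdot\big((u_1-\xi_1)(x)-(u_2-\xi_2)(y)\big)\,d\pi.
\]
Displacement convexity of $\int\rho^m$ gives $\int(x-y)\cdot(\xi_1(x)-\xi_2(y))\,d\pi\ge0$ \cite[\S10.1, Theorem 10.4.6]{AGS}. Loeper's inequality \cite{Loeper} states that $\norm{\rho_1-\rho_2}_{\dot H^{-1}}^2\le E\max_i\norm{\rho_i}_\infty$. Together with \textbf{C3} these give
\[
\frac12E'\le\int|x-y|\,|u_1(x)-u_1(y)|\,d\pi+CE\max_i\norm{\rho_i}_\infty.
\]
By Lemma \ref{lem:split}, \eqref{bmo} and Morrey's inequality, $|u_1(x)-u_1(y)|\le\frac\epsilon t|x-y|+\frac C\vartheta|x-y|^{1-2\vartheta}$ for small $\vartheta$. Thus $E'\le C(d,V)\epsilon E/t+C\vartheta^{-1}E^{1-\vartheta}$, and Lemma \ref{lem:ode} applies once $\epsilon$ is small.
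\end{proof}

\section{Non-uniqueness in Supercritical Classes}\label{sec:sharp}

In this section $A(s)=|s|^{m-1}s$ with $0<m<2-2/d$. We put $\sigma=1/\beta=2/(2-m)\in(1,d)$, so that $q_c=d/\sigma$ and $m\sigma=2\sigma-2$. For $0<\Lambda\le1$ let
\[
V_\Lambda f(x)=\Lambda^{-1}\big(\nabla(-\Delta)^{-1}f\big)(\Lambda x).
\]
These operators satisfy \textbf{C1}--\textbf{C4}, and $V_1$ is the Patlak-Keller-Segel velocity.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d\ge2$ and $0<m<2-2/d$. There are $\Lambda\in(0,1]$, $T>0$ and two distinct non-negative functions $\rho_1,\rho_2$, with the same compactly supported initial datum, such that
\begin{equation}\label{bound}
\rho_i\in L^\infty_tL^1\cap C([0,T];L^q)\quad(1<q<q_c),\qquad\rho_i(t,x)\lesssim(t^\beta+|x|)^{-\sigma}.
\end{equation}
They are weak solutions of \eqref{eq} with $V=V_\Lambda$ on $[\tau,T]$ for every $\tau>0$, and on $[0,T]$ if $m<m_*$. Their second moments are bounded if $m>1$. One may take $\Lambda=1$ whenever
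\begin{equation}\label{JL}
\frac4{2-m}>d-2\sqrt{d-1}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{bound} the solutions belong to $L^\infty_tL^{q_c,\infty}$, and to $L^r_tL^q_x$ whenever $r,q\ge1$ and $1/r+q_c/q>1$. So in Theorem \ref{thm:main} the exponents $m_*$ and $q_c$ cannot be lowered, and the smallness in (f) cannot be dropped. Condition \eqref{JL} is a form of the Joseph-Lundgren condition \cite{JL}. It holds for all $m$ if $d\le6$, and for $m\ge1$ if $d\le9$. The case $m=1$ also shows that the remark in \cite[\S4]{AB} on uniqueness in $L^2_tH^1$ requires $d\le4$.
\end{remark}

For radial $\rho$ write $\bar\rho(r)=r^{-d}\int_0^r\rho(s)s^{d-1}ds$. Then $\rho=d\bar\rho+r\bar\rho_r$ and $V_\Lambda\rho=-x\bar\rho(\Lambda|x|)$, and \eqref{eq} integrates to
\begin{equation}\label{mass}
\bar\rho_t=r^{-1}\partial_rA(\rho)+\rho\,\bar\rho(\Lambda r).
\end{equation}
With $W=\bar P$, the function $t^{-1}P(r/t^\beta)$ is a solution if
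\begin{equation}\label{profile}
(P^m)'=-rD,\qquad D:=W+\beta rW'+PW(\Lambda r)=\beta\big(P-(d-\sigma)W\big)+PW(\Lambda r).
\end{equation}
Since $\Lambda\le1$, this is a Volterra equation. For each value $P(0)>0$ it has a unique solution, which is smooth and even for as long as it stays positive and finite.

\begin{lemma}\label{lem:profile}
Every such $P$ is defined for all $r$, is decreasing, and satisfies $P\simeq W\simeq(1+r)^{-\sigma}$ and $0<D\lesssim P^2$. There is $\ell\in(0,\infty)$ such that $r^\sigma W\to\ell$ and $r^\sigma P\to(d-\sigma)\ell$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We have $D(0)>0$. At a first zero of $D$ we would have $P'=0$ and $PW(\Lambda r)=\beta((d-\sigma)W-P)$. Using $rW'=P-dW\ge-dW$, this gives
\[
rD'\ge\beta(d-\sigma)(dW-P)-dPW(\Lambda r)=P>0,
\]
which is impossible. So $D>0$, the functions $P$ and $W$ decrease, and $P\le dW$. Also $D>0$ gives $(\beta+W(0))P\ge\beta(d-\sigma)W$. Thus $P\simeq W$. Since $r^dW$ increases, $P$ never vanishes.

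The function $Z=r^\sigma W$ satisfies $Z'=\sigma r^{\sigma-1}(D-PW(\Lambda r))\le-\sigma r^{\sigma-2}(P^m)'$. Hence, for $r\ge1$,
\[
Z(r)\le C+\sigma(\sigma-2)\int_1^rs^{\sigma-3}P^m\,ds.
\]
If $m\le1$, then $\sigma\le2$ and $Z$ is bounded. If $m>1$, the integrand is at most $CZs^{-3}$, and $Z$ is bounded by Gr\"onwall's inequality. It follows that $(\log Z)'\ge-Cr^{-1-\sigma}$, so $Z$ has a positive finite limit $\ell$.

For $r\ge1$ we now have $D'\le\beta P'+CW/r\le-cr^{\sigma-1}D+Cr^{-\sigma-1}$. Therefore $r^{2\sigma}D$ is bounded, that is, $D\lesssim P^2$. The limit of $r^\sigma P$ follows from the last formula for $D$ in \eqref{profile}.
\end{proof}

\begin{lemma}\label{lem:cross}
If $\Lambda$ is small, or if $\Lambda=1$ and \eqref{JL} holds, there are two profiles $P^a,P^b$ such that $W^a-W^b$ changes sign.
\end{lemma}

\begin{proof}
Let $P_\alpha$ be the profile with $P_\alpha(0)=\alpha$. With $\varepsilon=1/\alpha$, the function $U(r)=\alpha^{-1}P_\alpha(\alpha^{-\beta}r)$ solves
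\[
(U^m)'=-r\big(\varepsilon(\bar U+\beta r\bar U')+U\bar U(\Lambda r)\big),\qquad U(0)=1.
\]
On compact intervals where it is positive, $U$ depends continuously on $\varepsilon\ge0$ and $\Lambda\in[0,1]$. Put $Z_\varepsilon=r^\sigma\bar U$, so that $r^\sigma W_\alpha(r)=Z_{1/\alpha}(\alpha^\beta r)$.

Suppose that $Z_0(r_1)>Z_0(r_2)$ for some $r_1<r_2$ in the interval of positivity. Let $\alpha$ be large and $\alpha'=\alpha(r_2/r_1)^\sigma$. Then $W_\alpha>W_{\alpha'}$ at $r=r_1\alpha^{-\beta}$, while $W_\alpha(0)<W_{\alpha'}(0)$. So it suffices to show that $Z=Z_0$ is not non-decreasing, both for $\Lambda=0$ and for $\Lambda=1$ under \eqref{JL}.

Assume that it is. Then $Y=U/\bar U$ satisfies $d-\sigma\le Y\le d$. In particular $U$ is positive for all $r$, and $U\gtrsim r^{-\sigma}$ for $r\ge1$.

If $\Lambda=0$, the equation is $(U^m)'=-rU/d$. Its solution vanishes at a finite radius if $m>1$, is Gaussian if $m=1$, and decays like $r^{-2/(1-m)}$ if $m<1$. Each contradicts $U\gtrsim r^{-\sigma}$.

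If $\Lambda=1$, then with a dot denoting $r\,d/dr$,
\[
\dot Z=Z(Y-d+\sigma),\qquad\dot Y=Y\big(d-Y-m^{-1}Z^{2-m}Y^{1-m}\big).
\]
If $Z\to\infty$ then $\dot Y\to-\infty$, which is impossible. So $Z$ has a positive limit, and on the limit set of the orbit we must have $Y=d-\sigma$. Thus this non-constant orbit converges to the equilibrium $Y=d-\sigma$, $Z^{2-m}Y^{1-m}=m\sigma$. The linearization there has characteristic polynomial
\[
\lambda^2+(d+2-2\sigma)\lambda+2(d-\sigma),
\]
with discriminant $(d-2\sigma)^2-4(d-1)$. If $|d-2\sigma|<2\sqrt{d-1}$, the roots are not real. The orbit then winds around the equilibrium, contradicting $Y\ge d-\sigma$. If $2\sigma\ge d+2\sqrt{d-1}$, which forces $d\ge3$, both roots are positive and the orbit cannot converge. These two cases make up \eqref{JL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Label the profiles of Lemma \ref{lem:cross} so that their limits satisfy $\ell_a\le\ell_b$, and fix $y_0>0$ with $W^a(y_0)>W^b(y_0)$. Let $\rho^a,\rho^b$ be the corresponding self-similar solutions. We construct one solution that stays close to $\rho^a$ and another whose mass function stays below that of $\rho^b$.

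\emph{Step 1: approximate solutions.} Let $A_1$ be smooth, with $A_1(0)=0$, $A_1'>0$ and $A_1(s)=s^m$ for $s\ge1$. Put $A_n(s)=n^{-m}A_1(ns)$. Let $\chi$ be a smooth radially non-increasing cutoff, equal to $1$ on $B_1$ and supported in $B_{3/2}$. Let $\rho_{1,n},\rho_{2,n}$ solve \eqref{eq} with $A_n$ and $V_\Lambda$, starting at time $1/n$ from
\[
\rho_{1,n}(1/n)=\chi\rho^a(1/n),\qquad\rho_{2,n}(1/n)=(\ell_a/\ell_b)\chi\rho^b(1/n).
\]
Both data converge to $\rho_0=(d-\sigma)\ell_a\chi|x|^{-\sigma}$ in $L^q$ for $1\le q<q_c$.

By standard theory for uniformly parabolic equations \cite{LSU}, these solutions are smooth, radial, non-negative and rapidly decaying. They conserve mass and exist for as long as they stay bounded. They are also radially non-increasing. To see this, write the equation as
\[
\rho_t=\Delta A_n(\rho)+\bar\rho(\Lambda|x|)\,x\cdot\nabla\rho+\rho\,\rho(\Lambda x).
\]
Then $\xi=\partial_1\rho$ solves a linear parabolic equation on $\{x_1>0\}$ and vanishes on the boundary. The only nonlocal term in $\xi$ is $\Lambda\rho\,\xi(\Lambda x)$, which has a non-negative coefficient. So the maximum principle preserves $\xi\le0$.

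\emph{Step 2: upper bounds.} We compare mass functions, as in \cite{KY}. Let $\Delta'=\partial_r^2+\frac{d+1}r\partial_r$ be the radial Laplacian of $\R^{d+2}$. Equation \eqref{mass} with $A_n$ reads $\mathcal P[\bar\rho]=0$, where
\[
\mathcal P[h]=h_t-A_n'(dh+rh_r)\Delta'h-(dh+rh_r)\,h(\Lambda r).
\]
The difference $z$ of a classical subsolution and a classical supersolution, both with $dh+rh_r\ge0$, satisfies $z_t\le a\Delta'z+b(dz+rz_r)+c\,z(\Lambda r)$. The coefficients are bounded and $a,c\ge0$. Considering a positive maximum of $e^{-Lt}z$ for large $L$, we see that the comparison principle holds on every ball centered at the origin.

On $B_2\times(0,1]$ the functions $\rho^a,\rho^b$ are bounded below, so $\mathcal P[\bar\rho^a]=\mathcal P[\bar\rho^b]=0$ there for large $n$. By conservation of mass, $2^d\bar\rho_{i,n}(t,2)\le\ell_a(3/2)^{d-\sigma}+o(1)$ as $n\to\infty$. On the other hand, $2^d\bar\rho^a(t,2)$ and $2^d\bar\rho^b(t,2)$ tend to $\ell_a2^{d-\sigma}$ and $\ell_b2^{d-\sigma}$ as $t\to0$. So for small $T$ and large $n$, comparison gives
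\begin{equation}\label{upper}
\bar\rho_{1,n}\le\bar\rho^a,\qquad\bar\rho_{2,n}\le\bar\rho^b\qquad\text{for }r\le2,\quad1/n\le t\le T.
\end{equation}
By monotonicity and conservation of mass,
\begin{equation}\label{pointwise}
\rho_{i,n}\le d\bar\rho_{i,n}\lesssim\min\big((t^\beta+r)^{-\sigma},r^{-d}\big)\qquad\text{for all }r.
\end{equation}
In particular the solutions exist up to time $T$.

\emph{Step 3: passage to the limit.} Extend $\rho_{i,n}$ as a constant in time to $[0,1/n]$. The non-negative radially non-increasing functions bounded by $C\min(r^{-\sigma},r^{-d})$ form a compact subset of $L^q$ for $1<q<q_c$. By the equation, the pairings of $\rho_{i,n}$ with any function in $C_c^\infty(\R^d\setminus\{0\})$ are uniformly Lipschitz in time. Hence a subsequence converges in $C([0,T];L^q)$. The limits $\rho_i$ satisfy \eqref{bound}, have initial value $\rho_0$, and solve \eqref{eq} in distributions.

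Testing the approximate equation with $A_n(\rho_{i,n})$, and omitting the subscripts on $\rho$, we get
\[
\int_\tau^T\norm{\nabla A_n(\rho)}_2^2\le2\int\big(\rho+\rho^{m+1}\big)(\tau)+\int_\tau^T\norm{\rho u}_2^2,\qquad\tau\ge1/n.
\]
By \eqref{pointwise} the right side is bounded uniformly in $n$ for each fixed $\tau>0$. It is also bounded for $\tau=1/n$ if $m<m_*$, which means $3\sigma-2<d$. Indeed, on $B_1$ we have
\[
\rho^{m+1}\lesssim r^{2-3\sigma},\qquad\int_{1/n}^T|\rho u|^2dt\lesssim r^2\int_0^\infty(t^\beta+r)^{-4\sigma}dt\lesssim r^{2-3\sigma}.
\]
So the $\rho_i$ are weak solutions as stated. If $m>1$, then $\frac d{dt}\int|x|^2\rho\le2d\int A_n(\rho)\lesssim t^{1-m}$, which bounds the second moments.

\emph{Step 4: the limits differ.} For $r\le1$ and $t\le1/K$ put
\[
\zeta=\delta\Theta^N,\qquad\Theta=Kt+(r-\tfrac12)_+^3.
\]
Given $N\ge2$ and $K\ge1$, choose $\delta$ so small that $\rho^-=\rho^a-(d\zeta+r\zeta_r)$ lies between $\rho^a/2$ and $\rho^a$. For large $n$,
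\[
\mathcal P[\bar\rho^a-\zeta]=-\zeta_t+A'(\rho^-)\Delta'\zeta+\big(A'(\rho^a)-A'(\rho^-)\big)\Delta'\bar\rho^a+(d\zeta+r\zeta_r)\bar\rho^a(\Lambda r)+\rho^-\zeta(\Lambda r).
\]
Lemma \ref{lem:profile} gives $|A'(\rho^a)\Delta'\bar\rho^a|=t^{-2}D(r/t^\beta)\lesssim(\rho^a)^2$ and $\bar\rho^a(\Lambda r)\lesssim\rho^a$. Also $|A'(\rho^a)-A'(\rho^-)|\lesssim A'(\rho^a)(\rho^a-\rho^-)/\rho^a$ and $\zeta(\Lambda r)\le\zeta(r)$. Therefore
\[
\mathcal P[\bar\rho^a-\zeta]\le-\zeta_t+A'(\rho^-)\Delta'\zeta+C\rho^a(\zeta+r\zeta_r),
\]
with $C$ independent of $N$, $K$ and $\delta$. For $r\le\frac12$ the right side is at most $(C-N)\zeta/t$. For $\frac12\le r\le1$ we have $\rho^a\simeq1$ and $\Theta_r^2\lesssim\Theta$, so it is at most $(CN^2-KN)\zeta/\Theta$. We choose $N$ and then $K$ large, and $\bar\rho^a-\zeta$ becomes a subsolution.

It lies below $\bar\rho_{1,n}$ at time $1/n$. At $r=1$ we have $\zeta\ge\delta8^{-N}$. Moreover $\bar\rho_{1,n}(t,1)\to\bar\rho_1(t,1)$ uniformly in $t$, and both $\bar\rho_1(t,1)$ and $\bar\rho^a(t,1)$ tend to $\ell_a$ as $t\to0$. So, after decreasing $T$, the subsolution also lies below $\bar\rho_{1,n}$ at $r=1$ for large $n$. Comparison gives $\bar\rho_1\ge\bar\rho^a-\zeta$ for $r\le1$. Together with \eqref{upper}, this yields
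\[
(\bar\rho_1-\bar\rho_2)(t,y_0t^\beta)\ge t^{-1}\big(W^a(y_0)-W^b(y_0)\big)-\delta(Kt)^N>0
\]
for all small $t>0$.
\end{proof}

\section*{Appendix: Proof of Lemma \ref{lem:osc}}

\begin{proof}
We claim that there are $\delta,\theta,\bar r\in(0,\frac18)$ such that, if $R\le\frac14$ and $|F|\le\delta$, one of the following holds throughout $Q_{\bar r}$:
\begin{equation}\label{alt}
|\rho|\le1-\theta,\qquad\text{or}\qquad\rho\ge\tfrac12,\qquad\text{or}\qquad\rho\le-\tfrac12.
\end{equation}
By \textbf{A1} and \textbf{A2}, $A$ is bounded on $[-1,1]$ and bi-Lipschitz on $[\frac14,1]$, with constants depending only on $m,c_0,C_0$.

Let $k_n=\frac12+2^{-n-2}$, $r_n=\frac14+2^{-n-2}$ and $Y_n=|\{\rho<k_n\}\cap Q_{r_n}|$. Put $v=\min((k_n-\rho)_+,\frac14)$, and let $\zeta$ be a cutoff between $Q_{r_{n+1}}$ and $Q_{r_n}$. We use \eqref{chainloc} with $J=F-\nabla A(\rho)$, $\psi(\rho)=-v$, $\eta(k_n)=0$ and test function $\zeta^2$. With $\Psi(s)=\int_{k_n}^s\psi\,dA$, it reads
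\[
\frac d{dt}\int\eta(\rho)\zeta^2+\int\zeta^2\nabla A(\rho)\cdot\nabla\psi(\rho)=\int\eta(\rho)\partial_t\zeta^2+\Psi(\rho)\Delta\zeta^2-F\cdot\nabla(v\zeta^2).
\]
The functions $\eta(\rho)$ and $\Psi(\rho)$ are bounded and vanish where $\rho\ge k_n$. Also $\eta(\rho)\ge v^2/2$ and $\nabla A(\rho)\cdot\nabla\psi(\rho)\gtrsim|\nabla v|^2$. Hence
\[
\sup_t\int(v\zeta)^2+\iint|\nabla(v\zeta)|^2\lesssim4^nY_n,
\]
and Gagliardo-Nirenberg gives $Y_{n+1}\le C^{n+1}Y_n^{1+2/d}$. So there is $\mu_0>0$, independent of $\delta$, such that $Y_0\le\mu_0$ implies $\rho\ge\frac12$ on $Q_{1/4}$.

Suppose instead that $Y_0>\mu_0$. Fix $\bar r$, depending only on $\mu_0$, so small that $\{\rho<\frac34\}$ has measure at least $\mu_0/2$ in $Q^-=(-\frac14,-4\bar r^2)\times B_{1/2}$. Now take $\psi(s)=(s-\frac12)_+$ and $\eta=\psi^2/2$ on $[-1,1]$. On $\{\rho>\frac12\}$ we have $\nabla A(\rho)=a\nabla\psi(\rho)$ with $a\simeq1$, and we set $a=1$ elsewhere. Since $F\cdot\nabla\psi(\rho)-a|\nabla\psi(\rho)|^2\lesssim\delta^2$, \eqref{chainloc} shows that $z=\frac18-\eta(\rho)\ge0$ satisfies
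\[
z_t\ge\nabla\cdot\big(a\nabla z+\psi(\rho)F\big)-C\delta^2.
\]
The weak Harnack inequality for uniformly parabolic equations \cite[Chapter VI]{Lieberman} gives $\norm z_{L^\gamma(Q^-)}\le C(\inf_{Q_{\bar r}}z+\delta)$ for some $\gamma>0$. The left side is bounded below, because $z\ge\frac3{32}$ where $\rho<\frac34$. For small $\delta$ it follows that $\rho\le1-\theta$ on $Q_{\bar r}$. The same argument applies to $-\rho$, and \eqref{alt} follows.

We now iterate. Let $M_j=(1-\theta)^j$ and $\ell_j=\delta(\bar r/4)^j$, and put
\[
\rho_j(t,x)=M_j^{-1}\rho(\ell_j^2M_j^{1-m}t,\ell_jx).
\]
This function solves an equation of the same form, with nonlinearity $M_j^{-m}A(M_j\,\cdot)$, with $R/M_j$ in place of $R$, and with forcing bounded by $\ell_jM_j^{-m}\le\delta$. Suppose that $|\rho_j|\le1$ on $Q_1$ and $R/M_j\le\frac14$. Then \eqref{alt} applies to $\rho_j$, and the first alternative implies $|\rho_{j+1}|\le1$ on $Q_1$.

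Let $j$ be the first index for which either $M_j<4R$ or the first alternative fails. Take $\alpha$ so small that $1-\theta\le(\bar r/4)^\alpha$. The estimate is trivial for $r\ge\ell_0$. If $\ell_{i+1}\le r\le\ell_i$ with $i\le j$, then $\osc_{B_r}\rho(0,\cdot)\le2M_i\lesssim r^\alpha$.

Finally let $r<\ell_{j+1}$. If $M_j<4R$, the oscillation is at most $8R$. Otherwise $\rho_j$ takes its values on $Q_{\bar r}$ in $[\frac12,1]$ or in $[-1,-\frac12]$, where its equation is uniformly parabolic. After decreasing $\alpha$, the De Giorgi-Nash-Moser estimate \cite[Chapter III]{LSU} gives $\osc_{B_r}\rho(0,\cdot)\lesssim M_j(r/\ell_j)^\alpha\lesssim r^\alpha$.
\end{proof}

\end{document}
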